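\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.95in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\title{Almost no two subgroups of a finite simple group permute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the probability that two random subgroups of a nonabelian finite simple group $G$ permute tends to $0$ as $|G|\to\infty$. This was previously known for $\PSL_2(2^f)$ and the Suzuki groups. The proof rests on quantitative forms of Kegel's nonsimplicity criterion. For example, if $G$ is of Lie type and bounded rank, and $A,B$ are any nontrivial subgroups with $AB\ne G$, then $A$ permutes with a proportion at most $|G|^{-\delta}$ of the conjugates of $B$. We obtain bounds, optimal up to constants, in arbitrary rank when $A$ contains an element with a large conjugacy class, and for alternating groups.

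\noindent{\bf Keywords} finite simple groups, permutable subgroups, group factorizations, subgroup permutability degree.

\noindent{\bf MSC} 20D06, 20D40, 20P05.
\end{abstract}

\section{Introduction}

All abstract groups below are finite. Subgroups $A,B\le G$ \emph{permute} if $AB=BA$, that is, if $AB$ is a subgroup. We write $B^g=g^{-1}Bg$.

In 1939, Ore \cite{Ore} showed that no proper nontrivial subgroup of a simple group permutes with all subgroups. In 1961, Kegel \cite{Kegel} proved that $G$ is not simple if it has nontrivial subgroups $A,B$ such that $AB\neq G$ and $A$ permutes with every conjugate of $B$. Skiba and Tyutyanov asked which simple groups have a proper nontrivial subgroup permuting with some conjugate of each subgroup. Following work of Galt, Tyutyanov and Yang, a complete answer was given by Zhang \cite{Zhang}; see also \cite{ZhangGT}.

These theorems say that permutability must fail somewhere in a simple group. They do not say how often it fails. Let $s(G)$ be the number of subgroups of $G$. In 2009, T\u arn\u auceanu \cite{Tar} introduced the \emph{subgroup permutability degree}
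\[
\sd(G)=\frac{|\{(A,B):A,B\le G,\ AB=BA\}|}{s(G)^2}.
\]
Aivazidis \cite{Aiv1,Aiv2} proved that $\sd(G)\to0$ for $G=\PSL_2(2^f)$ and for the Suzuki groups, and raised the question for other simple groups.

\begin{problem}\label{prob}
Does $\sd(G)$ tend to $0$ as $|G|\to\infty$, where $G$ runs over the nonabelian finite simple groups?
\end{problem}

We answer this question. Let $D=D(G)$ be the least degree of a nontrivial irreducible complex character of $G$. For nonabelian simple groups, $D\to\infty$ as $|G|\to\infty$.

\begin{theorem}\label{thm:main}
There is $\delta>0$ such that $\sd(G)\le D(G)^{-\delta}$ for every nonabelian finite simple group $G$. Moreover, $\sd(A_n)$ and $\sd(S_n)$ are $O(\log n/n)$.
\end{theorem}

The main work concerns individual pairs of subgroups. Put
\[
\pi(A,B)=\frac{|\{g\in G:AB^g=B^gA\}|}{|G|},\qquad
\kappa(x)=\frac{\log|x^G|}{\log|G|}.
\]
In a simple group, Kegel's theorem says that $\pi(A,B)<1$ unless $A=1$, $B=1$ or $AB=G$. The next two theorems show that $\pi(A,B)$ is usually very small.

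\begin{theorem}\label{thm:lie}
For every $\eps>0$ there is $\delta>0$ with the following property. Let $G$ be a finite simple group of Lie type, and let $A,B\le G$ with $AB\ne G$. If $\kappa(a)\ge\eps$ for some $a\in A$, then
\[
\pi(A,B)\le D(G)^{-\delta\kappa(b)}\qquad\text{for every }b\in B.
\]
\end{theorem}

\begin{theorem}\label{thm:alt}
There is a constant $C$ with the following property. Let $A,B\le S_n$ each fix at most $f$ points. The proportion of $g\in S_n$ for which $AB^g$ is a subgroup not containing $A_n$ is at most $C(f+1)/n$.
\end{theorem}

In bounded rank, the hypothesis on $\kappa$ is automatic.

\begin{corollary}\label{cor}
For every $r$ there is $\delta>0$ such that, in a finite simple group $G$ of Lie type of rank at most $r$, any nontrivial subgroups $A,B$ satisfy either $AB=G$ or $\pi(A,B)\le|G|^{-\delta}$.
\end{corollary}

If $A$ is maximal and $AB\neq G$, then $\pi(A,B)$ is the proportion of cosets of $A$ fixed by $B$. So these results can be viewed as extensions of fixed point ratio bounds, such as those of Liebeck and Saxl \cite{LSaxl}, from containment to permutability. Taking for $A$ a point stabilizer in $\PSL_n(q)$ or $S_n$ shows that Theorems \ref{thm:lie} and \ref{thm:alt} are optimal up to the constants. Theorem \ref{thm:lie} does not cover the case in which the rank is unbounded and all elements of both subgroups have $\kappa=o(1)$. We do not claim that the rate in Theorem \ref{thm:main} is optimal in unbounded rank or degree.

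Our basic step, Lemma \ref{lem:join}, combines the enlargement of $A$ in Kegel's proof with a quasirandomness estimate in the style of Gowers \cite{Gowers}. The technique of revealing a random element a few values at a time is taken from work on word maps; see \cite{EJ}. We also use the character bound of Larsen and Tiep \cite{LT} and the classification of finite simple groups.

\section{Preliminaries}

\subsection{Permutability and conjugates}

Permutations and matrices act on the left. Random elements and subgroups are uniformly distributed.

\begin{lemma}\label{lem:basic}
Let $A,B\le G$.
\begin{itemize}
\item[(1)] $\pi(A,B)=\pi(B,A)$. If $AB^g=G$ for one $g\in G$, then this holds for all $g\in G$.
\item[(2)] If $A_1$ and $A_2$ permute with $B$, then so does $\gen{A_1,A_2}$.
\item[(3)] If $AB$ is a subgroup acting transitively on a set, then every $A$-orbit meets every $B$-orbit.
\item[(4)] If $G$ is simple, $A\ne1\ne B$ and $AB\ne G$, then $\pi(A,B)<1$.
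\end{itemize}
\end{lemma}
\begin{proof}
The first assertion and (2) are immediate. If $G=AB$ and $g=ba$, then $AB^g=(AB)^a=G$. If $\omega'=ab\omega$, then $b\omega\in A\omega'\cap B\omega$. Part (4) is Kegel's theorem \cite{Kegel}.
\end{proof}

We call $\lambda$ a \emph{bound} for $y\in G$ if $\lambda\ge1/D$ and $|\chi(y)|\le\lambda\chi(1)$ for every nontrivial irreducible character $\chi$.

\begin{lemma}\label{lem:point}
Let $\lambda$ be a bound for $y$, and let $G$ act transitively on a set $\Omega$ with $|\Omega|>1$. For $\omega,\omega'\in\Omega$, a random $x\in y^G$ satisfies $x\omega=\omega'$ with probability at most $2\lambda$.
\end{lemma}
\begin{proof}
The average of the permutation matrices of the elements of $y^G$ fixes the constants and has norm at most $\lambda$ on their orthogonal complement. Its entries are therefore at most $|\Omega|^{-1}+\lambda$, and $|\Omega|>D$.
\end{proof}

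\begin{lemma}\label{lem:join}
Let $X,Y\le G$ with $XY\ne G$, and let $\lambda$ be a bound for some $y\in Y$. Let $E\subseteq y^G$ satisfy
\[
|E|/|y^G|+2\lambda^{1/2}<\pi(X,Y).
\]
Then there is $x\in y^G\setminus E$ such that $X_1=\gen{X,X^x}$ satisfies
\[
X_1Y\ne G,\qquad \pi(X_1,Y)\ge\pi(X,Y)^2-\lambda^{1/4}.
\]
\end{lemma}
\begin{proof}
Let $S=\{g:XY^g=Y^gX\}$ and $\pi=|S|/|G|$. Let $R$ be the right regular representation on $L^2(G)$, taken with the uniform probability measure. Put $u=1_S-\pi$ and
\[
\varphi(x)=\langle R(x)u,u\rangle=|S\cap Sx|/|G|-\pi^2 .
\]
Since $\|u\|\le1$ and $u$ is orthogonal to the constants, Schur orthogonality shows that the mean of $\varphi^2$ on $G$ is at most $1/D$.

Now $\varphi(x)^2=\langle(R\otimes R)(x)(u\otimes u),u\otimes u\rangle$. Averaging $R\otimes R$ over $y^G$ multiplies its $\chi$-isotypic component by $\chi(y)/\chi(1)$. The trivial component contributes the mean of $\varphi^2$ on $G$. Hence the mean of $\varphi^2$ on $y^G$ is at most $1/D+\lambda\le2\lambda$. So $|\varphi|\le\lambda^{1/4}$ on all but a proportion $2\lambda^{1/2}$ of $y^G$.

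For random $g\in G$, the element $x=y^g$ is uniform in $y^G$. We can therefore choose $g\in S$ with $x\notin E$ and $|\varphi(x)|\le\lambda^{1/4}$. The proper subgroup $XY^g$ contains $X_1$ and $Y^g$, so $X_1Y\ne G$ by Lemma \ref{lem:basic}(1). Finally, $X^x$ permutes with $Y^h$ exactly when $h\in Sx$. By Lemma \ref{lem:basic}(2), $X_1$ permutes with $Y^h$ for every $h\in S\cap Sx$.
\end{proof}

If Lemma \ref{lem:join} is applied $i$ times, starting from the value $\pi$, then by induction the resulting value $\pi_i$ satisfies
\begin{equation}\label{eq:iter}
\pi_i\ge\pi^{2^i}-(2^i-1)\lambda^{1/4}.
\end{equation}

\subsection{Estimates for groups of Lie type}

Let $G=O^{p'}(\mathbf G^\sigma)$ be simple, where $\mathbf G$ is an adjoint simple algebraic group of rank $r$ in characteristic $p$ and $\sigma$ is a Steinberg endomorphism. Let $q$ be the absolute value of the eigenvalues of $\sigma$ on the character lattice. There is an absolute constant $0<c<1$, fixed from now on, for which the following hold whenever $|G|$ is large.
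\begin{itemize}
\item[(L1)] $|\chi(x)|\le\chi(1)^{1-c\kappa(x)}$ for all $x\in G$ and all irreducible $\chi$ \cite{LT}. Thus $D^{-c\eps}$ is a bound for $x$ if $\kappa(x)\ge\eps$.
\item[(L2)] $\sum_\chi\chi(1)^{-2}\le2$ \cite[Theorem 1.1]{LSh}.
\item[(L3)] $D\ge q^{cr}$ \cite{LaS}. Every proper subgroup has index greater than $D$.
\item[(L4)] For $\tau>0$, at most $|G|^{\tau/c}$ elements $x$ satisfy $\kappa(x)\le\tau$. This follows from (L3) and the bound $O(q^r)$ for the number of conjugacy classes \cite{FG}.
\end{itemize}
We also use the Larsen--Pink inequality \cite[\S\S3--4]{LP} in the following form.
\begin{itemize}
\item[(L5)] A proper closed subset of $\mathbf G$ defined by equations of bounded degree contains $O(|G|^{1-1/\dim\mathbf G})$ elements of $G$. The constant depends only on $r$ and the degree.
\end{itemize}

Suppose now that $G$ is classical. It is the central quotient of $\widetilde G=\mathrm{SL}(V)$, $\mathrm{SU}(V)$, $\mathrm{Sp}(V)$ or $\Omega(V)$, where $V=F^n$ is the irreducible natural module. Put $Q=|F|$. For $x\in G$ with lift $\tilde x$, let
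\[
\nu(x)=\min_{\mu\in F}\rk(\tilde x-\mu).
\]
The following hold for large $n$, after decreasing $c$.
\begin{itemize}
\item[(C1)] $Q^{n^2/4}\le|G|\le Q^{n^2}$, $D\ge Q^{cn}$ and $c\nu(x)/n\le\kappa(x)\le\nu(x)/(cn)$; see \cite{LT}.
\item[(C2)] The stabilizer of a subspace of dimension or codimension $d\le n/2$ has index at least $Q^{dn/5}$. A maximal subgroup of index at most $|G|^{1/4}$ is reducible, or is the stabilizer of a quadratic form in $\mathrm{Sp}_n(2^f)$ \cite{Liebeck,KL}.
\item[(C3)] Let $g\in\widetilde G$ be random, and condition on its restriction to a subspace $Y$ of dimension $d\le n/10$. If $v\notin Y$, then $gv$ lies in any given affine subspace of codimension $k$ with probability at most $Q^{d+2-k}$. The same holds for $g^{-1}w$ with $w\notin gY$.
\end{itemize}
For (C3), Witt's lemma shows that $gv$ is uniform among the vectors outside $gY$ with the required norm and inner products with $gY$. There are at least $Q^{n-d-2}$ such vectors; see also \cite{EJ}.

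\section{Groups of Lie type}

In this section, $G$ is simple of Lie type. The phrase ``$G$ is large'' means that $|G|$ exceeds a number depending only on the constants already chosen.

\subsection{Subgroups of intermediate order}

\begin{lemma}\label{lem:middle}
Given $\eps,\theta\in(0,1)$, there is $\eta>0$ such that the following holds for large $G$. If $|G|^\theta\le|X|\le|G|^{1-\theta}$ and $\kappa(b)\ge\eps$, then
\[
E=\{x\in b^G:|X:X\cap X^x|\le|G|^\eta\}
\]
satisfies $|E|/|b^G|\le D^{-\eta}$.
\end{lemma}
\begin{proof}
Put $k=\lceil4/(c\eps)\rceil$, $\tau=c\theta/2$, $\gamma=c\tau\theta/8$ and $\eta=\gamma/(3k)$. Suppose that $|E|/|b^G|>D^{-\eta}$. We estimate the mean $M$ of $|X\cap X^z|/|X|$ over $z\in G$ in two ways.

By the Frobenius formula, (L1) and (L2), a product of $k$ independent random conjugates of $b$ takes any given value with probability at most
\[
\frac1{|G|}\sum_\chi\frac{|\chi(b)|^k}{\chi(1)^{k-2}}\le\frac1{|G|}\sum_\chi\chi(1)^{-2}\le\frac2{|G|}.
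\]
Hence the product set $E^k$ has at least $\frac12|G|^{1-k\eta}$ elements. The function $z\mapsto|X:X\cap X^z|$ is submultiplicative, so it is at most $|G|^{k\eta}$ on $E^k$. Therefore
\[
M\ge\tfrac12|G|^{-2\gamma/3}.
\]

On the other hand, $M$ is the mean over $y\in X$ of the fixed point ratio of $y$ on $G/X$. By (L4), the elements with $\kappa(y)\le\tau$ contribute at most $|G|^{-\theta/2}$. Let $\kappa(y)>\tau$ and $I=|G:X|$. Write the permutation character as $\sum m_\chi\chi$, where $m_\chi\le\chi(1)$. By (L2), the characters with $\chi(1)\le I^{1/8}$ contribute at most $2I^{1/2}$ to its value at $y$. By (L1), the others contribute at most $I^{1-c\tau/8}$. So the fixed point ratio of $y$ is at most $3|G|^{-\gamma}$. Thus $M\le4|G|^{-\gamma}$, which is a contradiction for large $G$.
\end{proof}

\subsection{Subgroups of small order}

\begin{lemma}\label{lem:small}
Given $\eps>0$, there is $\theta>0$ such that the following holds for large $G$. Suppose that $AB\ne G$, that $|A|,|B|\le|G|^\theta$, and that each of $A,B$ contains an element with $\kappa\ge\eps$. Then $\pi(A,B)\le|G|^{-\theta}$.
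\end{lemma}
\begin{proof}
Fix $a\in A$ and $b\in B$. If $A$ permutes with $B^g$, then
\begin{equation}\label{eq:word}
g^{-1}bga=a'g^{-1}b'g
\end{equation}
for some $a'\in A$ and $b'\in B$. It suffices to choose $a,b$ so that each such equation holds with probability at most $|G|^{-\gamma}$, where $\gamma>0$ depends only on $\eps$. We may then take $\theta=\gamma/3$.

\step{1} The claim holds for classical groups with $n\ge n_0(\eps)$.

Choose $a,b$ with $\kappa(a),\kappa(b)\ge\eps$. By (C1), both have $\nu\ge s$, where $s=c\eps n$. We lift the equation to $\widetilde G$, at the cost of a factor at most $Q$ for the choice of the lift of $a'$.

We reveal $g$ in $\lfloor s/40\rfloor$ rounds. Each round increases by at most $4$ the dimension of the subspace $Y$ on which $g$ is known. Thus $\dim Y\le s/10$ throughout. For $\mu\in F$, the subspace $(a-\mu)^{-1}Y$ has codimension at least $9s/10$. So at the start of a round we can choose $v$ such that $v$ and $av$ are independent modulo $Y$. We then proceed as follows.
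\begin{itemize}
\item[(i)] Reveal $w=gv$ and then $z=g^{-1}b'w$. Put $Y'=Y+\gen{v,z}$. If $z$ was already determined, then $av\notin Y'$. Otherwise $av\in Y'$ forces $z\in Y+\gen{v,av}$, which has probability at most $Q^{-3n/4}$ by (C3).
\item[(ii)] If $av\notin Y'$, reveal $w'=gav$. The condition $bw'\in gY'+\gen{w'}$ puts $w'$ in one of $Q$ subspaces of codimension at least $9s/10$. This has probability at most $Q^{3-4s/5}$.
\item[(iii)] If $bw'\notin gY'+\gen{w'}$, reveal $g^{-1}bw'$. It equals $a'z$ with probability at most $Q^{-3n/4}$.
\end{itemize}
Equation \eqref{eq:word}, applied to $v$, says that $g^{-1}bw'=a'z$. Given the earlier rounds, this holds with probability at most $Q^{-s/2}$. The total probability is therefore at most $Q^{-s^2/100}\le|G|^{-(c\eps)^2/100}$, including the factor for the lift.

\step{2} The claim holds for the remaining groups.

Their rank is bounded in terms of $\eps$. By Lemma \ref{lem:basic}(4), there are $g_0\in G$, $a\in A$ and $b\in B$ with $b^{g_0}a\notin AB^{g_0}$. For this choice of $a,b$, every equation \eqref{eq:word} defines a proper closed subset of $\mathbf G$ of bounded degree. Now apply (L5).
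\end{proof}

\subsection{Subgroups of small index}

\begin{lemma}\label{lem:large}
Given $\eps>0$, there is $\theta>0$ such that the following holds for large $G$. Let $X<G$ with $|X|>|G|^{1-\theta}$, let $\kappa(b)\ge\eps$, and put $\lambda=D^{-c\eps}$. Then $\gen{X,x}\ne G$ for at most a proportion $6\lambda^{1/2}$ of the elements $x\in b^G$.
\end{lemma}
\begin{proof}
In bounded rank, (L3) shows that no such $X$ exists when $\theta$ is small. It therefore suffices to treat a fixed $\theta\le c^2\eps/20$ and classical groups with $n$ large. We may then decrease $\theta$ to deal with the other groups.

Let $W$ be the sum of all $X$-invariant subspaces of $V$ of dimension at most $5\theta n$. If $\dim W>5\theta n$, then some partial sum has dimension in $(5\theta n,10\theta n]$. By (C2), this gives $|G:X|>Q^{\theta n^2}\ge|G|^\theta$, which is false. Hence
\[
|W|^2\le Q^{10\theta n}\le\lambda^{-1/2}.
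\]
Define $W'\le V^*$ in the same way.

Suppose that $\gen{X,x}$ lies in a maximal subgroup $M$. If $M$ is reducible, then by (C2) it stabilizes a nonzero subspace of $V$ or $V^*$ of dimension at most $5\theta n$. That subspace lies in $W$ or $W'$. So $x$ maps some $1$-space of $W$ into $W$, or some $1$-space of $W'$ into $W'$. By Lemma \ref{lem:point}, this has probability at most $2\lambda(|W|^2+|W'|^2)\le4\lambda^{1/2}$.

Otherwise $G=\mathrm{Sp}_n(2^f)$, and $M$ fixes a quadratic form polarizing to the symplectic form. Two $X$-invariant forms of this kind differ by the square of an $X$-invariant linear form, so there are at most $|W'|$ of them. By Lemma \ref{lem:point}, the probability that $x$ fixes one is at most $2\lambda|W'|\le2\lambda^{1/2}$.
\end{proof}

\subsection{The bound for arbitrary pairs}

By Lemma \ref{lem:basic}(4), finitely many groups can always be absorbed by decreasing $\delta$. We use this in both proofs below.

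\begin{proposition}\label{prop:two}
Given $\eps>0$, there is $\delta>0$ such that $\pi(A,B)\le D^{-\delta}$ whenever $AB\ne G$ and each of $A,B$ contains an element with $\kappa\ge\eps$.
\end{proposition}
\begin{proof}
Choose $\theta$ for Lemmas \ref{lem:small} and \ref{lem:large}, and then $\eta$ for Lemma \ref{lem:middle}. Put $\lambda=D^{-c\eps}$ and $m=\lceil1/\eta\rceil$. Choose $0<\delta\le\theta$ with $2^m\delta\le\frac12\min\{\eta,c\eps/4\}$.

Suppose that $G$ is large and $\pi=\pi(A,B)>D^{-\delta}$. For $i\le m$ we have
\begin{equation}\label{eq:room}
\pi^{2^i}-2^i\lambda^{1/4}>D^{-\eta}+6\lambda^{1/2}.
\end{equation}
By Lemma \ref{lem:small} and symmetry, we may assume that $|A|\ge|G|^\theta$. Choose $b\in B$ with $\kappa(b)\ge\eps$, and put $X_0=A$.

As long as $|X_i|\le|G|^{1-\theta}$, apply Lemma \ref{lem:join} to $X_i$, $B$ and $b$, with $E$ as in Lemma \ref{lem:middle}. Its hypothesis follows from \eqref{eq:iter} and \eqref{eq:room}. We obtain $X_{i+1}=\gen{X_i,X_i^x}$ with $X_{i+1}B\ne G$ and
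\[
|X_{i+1}|\ge|X_i|\,|X_i:X_i\cap X_i^x|>|X_i|\,|G|^\eta .
\]
After at most $m$ steps, we reach a subgroup $X$ with $|X|>|G|^{1-\theta}$, $XB\ne G$ and $\pi(X,B)>6\lambda^{1/2}$. Whenever $X$ permutes with $B^g$, the subgroup $\gen{X,b^g}\le XB^g$ is proper. This contradicts Lemma \ref{lem:large}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lie} and Corollary \ref{cor}]
We may assume that $b\neq1$. In bounded rank, (L3) bounds $\kappa$ from below on $G\setminus\{1\}$ and bounds $D$ from below by a fixed power of $|G|$. Proposition \ref{prop:two} then gives both statements. So let $G$ be classical, with $n$ large in terms of $\eps$.

Put $\lambda=D^{-c\eps}$, which is a bound for $a$, and put $\tau=c^2\eps/8$. Then $Q^{2\tau n}\le\lambda^{-1/2}$. Let $\delta_1$ be given by Proposition \ref{prop:two} for the constant $c\tau\le\eps$. Choose $\delta$ with $\delta/c\le\frac12\min\{\delta_1,c\eps/4\}$. Let $s=\nu(b)$. If $s>\tau n$, then $\kappa(b)\geq c\tau$ and the proposition applies directly. So assume that $s\le\tau n$.

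\step{1} If $\nu(y)\le\tau n$, then $\nu(yy^x)=2\nu(y)$ for all but a proportion $4\lambda^{1/2}$ of the elements $x\in a^G$.

Represent $y$ by a matrix in $\GL(V)$ with $\rk(y-1)=\nu(y)$. Let $W\le V$ be the image of $y-1$, and let $W'\le V^*$ be the annihilator of its kernel. By Lemma \ref{lem:point}, we have $xW\cap W=0$ and $xW'\cap W'=0$ except with probability $4\lambda Q^{2\tau n}\le4\lambda^{1/2}$. In that case, $y^x-1$ and $y^{-1}-1$ have independent images and independent row spaces. So
\[
yy^x-1=y\bigl((y^x-1)-(y^{-1}-1)\bigr)
\]
has rank $2\nu(y)\le n/2$. Hence $\nu(yy^x)=2\nu(y)$.

\step{2} We have $\pi(A,B)\le D^{-\delta\kappa(b)}$.

Suppose not, and write $\pi=\pi(A,B)$. If $2^i\le n/s$, then $2^i\kappa(b)\le1/c$ by (C1). Since $D$ is at least exponential in $n$, we get
\[
\pi^{2^i}-2^i\lambda^{1/4}\ge D^{-\delta/c}-n\lambda^{1/4}>\max\{6\lambda^{1/2},D^{-\delta_1}\}.
\]
Put $B_0=B$ and $b_0=b$. As long as $\nu(b_i)\le\tau n$, apply Lemma \ref{lem:join} to $B_i$, $A$ and $a$, with $E$ the exceptional set in Step 1 for $y=b_i$. We obtain a subgroup $B_{i+1}$ with $AB_{i+1}\ne G$, containing an element $b_{i+1}$ with $\nu(b_{i+1})=2^{i+1}s$.

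At the last stage $t$, we have $\tau n<2^ts\le n$. Thus $\kappa(b_t)\ge c\tau$, whereas $\pi(A,B_t)>D^{-\delta_1}$ by \eqref{eq:iter}. This contradicts the choice of $\delta_1$.
\end{proof}

\section{Alternating groups}

In this section, $n$ is large and all implied constants are absolute.

\begin{lemma}\label{lem:sets}
Let $B\le S_n$ fix at most $f\le n/1600$ points. Let $Z$ be a set of $k$ points, where $1\le k\le n/2$. For random $g\in S_n$, let $P_k$ be the probability that $Z$ is $B^g$-invariant. Let $P'_k$ be the probability that, in addition, $B^g$ fixes no point of $Z$. Then
\begin{itemize}
\item[(1)] $P_k\le\bigl(5\max\{f/n,\sqrt{k/n}\}\bigr)^k$ and $P'_k\le(5\sqrt{k/n})^k$ for $k\le n/100$;
\item[(2)] $P_k\le2^{-n/1600}$ for $k\ge n/1600$;
\item[(3)] $\sum_{k\le n/1600}4^kP_k=O((f+1)/n)$.
\end{itemize}
\end{lemma}
\begin{proof}
For $0<x\le1$, the number of $B$-invariant $k$-sets is at most
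\[
x^{-k}(1+x)^f(1+x^2)^{n/2}\le x^{-k}\exp(fx+nx^2/2).
\]
Take $x=\min\{k/f,\sqrt{k/n}\}$ and use $\binom nk\ge(n/k)^k$. This gives the bound for $P_k$ in (1). Omitting the factor $(1+x)^f$ gives the bound for $P_k'$.

For $k\le n/100$, part (2) follows from (1). For larger $k$, there are at most $2^{f+nH(k/n)/2}$ invariant $k$-sets, where $H$ is the binary entropy function. Now use $\binom nk\ge2^{nH(k/n)}/(n+1)$ and $H(1/100)>0.08$. Part (3) follows from $P_1\le f/n$ and (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alt}]
Put $\phi=(f+1)/n$. By increasing $C$, we may assume that $n$ is large and $f\le n/1600$. Each of $A,B$ has at most $2n/3$ orbits. By the orbit-counting lemma, there are $a\in A$ and $b\in B$ each moving at least $n/3$ points.

We consider only those $g$ for which $K=AB^g$ is a subgroup not containing $A_n$. For a $K$-orbit $O$, let $r_A$ and $r_B$ be the numbers of orbits of $A$ and $B^g$ in $O$. By Lemma \ref{lem:basic}(3), every $A$-orbit in $O$ has at least $r_B$ points. The same holds with the roles interchanged, and $r_Ar_B\le|O|$.

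\step{1} The probability that all $K$-orbits have size at most $n/2$ is $O(\phi)$.

We bound the expected number of points in $K$-orbits $O$ with $k=|O|\le n/2$ and $r_A\le r_B$. If $r_A=1$, then $O$ is a $B^g$-invariant orbit of $A$. By Lemma \ref{lem:sets}, these orbits contribute $O(n\phi)$.

If $r_A\ge2$, then $k\ge4$, the set $O$ contains no fixed point of $B^g$, and $O$ is a union of at most $\sqrt k$ orbits of $A$. These orbits contribute at most
\[
\sum_{4\le k\le n/2}2k\,n^{\lfloor\sqrt k\rfloor}P'_k=O(1).
\]
Indeed, by Lemma \ref{lem:sets}, the term $k=4$ is bounded and the remaining terms have sum $o(1)$. The case $r_B\le r_A$ is symmetric. Markov's inequality finishes the step.

\step{2} The probability that $K$ has an orbit $O$ with $n/2<|O|<n$ is $O(\phi)$.

Let $Z$ be the complement of $O$, and let $k=|Z|$. First suppose that $k\le n/1600$. If $r_B>k$, then $Z$ is the union of all $A$-orbits of size at most $k$. So $Z$ is determined by $A$ and $k$. The case $r_A>k$ is symmetric. If $r_A,r_B\le k$, then $A$ has at most $2k$ orbits, which leaves at most $4^k$ choices for $Z$. The total probability is $O(\phi)$ by Lemma \ref{lem:sets}(3).

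Now suppose that $k>n/1600$. By symmetry, assume that $r_A\le\sqrt n$. There are at most $(n+1)^{\sqrt n}$ choices for $O$, and Lemma \ref{lem:sets}(2) applies.

\step{3} The probability that $K$ is transitive and imprimitive is exponentially small in $n$.

By symmetry, assume that $A$ has at most $\sqrt n$ orbits, and order them. As an $A$-invariant equivalence relation, an invariant partition is generated by at most $1+\log_2n$ pairs for each orbit. Indeed, at most $\log_2n$ pairs generate its restriction to the orbit. One more pair links that orbit to the first orbit met by its classes. Hence $A$ preserves only $e^{o(n)}$ partitions.

Fix a partition into blocks of equal size $l$, where $1<l<n$. We bound the probability that $b^g$ preserves it. Equivalently, we place the points at random in positions grouped into blocks, and ask whether $b$ preserves the resulting partition.

We use $\lfloor n/80\rfloor$ rounds, each placing at most four points. Let $j\le n/20$ be the number of points already placed. Choose $x\ne bx$ with both points unplaced, and place $x$. Except with probability $j/(n-j)$, its block has another free position. Reveal the occupant $y$ of such a position. Except with probability $O(1/n)$, we have $y\ne bx$. Place $by$ if necessary, and then place $bx$. Invariance requires $bx$ to lie in the block of $by$, which has probability at most $(n/2)/(n-j-3)$.

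Each round is therefore consistent with invariance with conditional probability at most $0.6$. The total probability is at most $e^{o(n)}0.6^{\lfloor n/80\rfloor}$.

\step{4} The probability that $K$ is primitive is exponentially small in $n$.

By Mar\'oti's theorem \cite{Maroti}, we have $|A|,|B|\le|K|<50n^{\sqrt n}$. So it suffices to show that each equation \eqref{eq:word} holds with exponentially small probability.

Again use $\lfloor n/80\rfloor$ rounds. Choose $v\ne av$ with $g$ unknown at both points. Reveal $w=gv$ and $z=g^{-1}b'w$. Except with probability $O(1/n)$, the value $w'=gav$ is still unknown, and we reveal it. The probability that $bw'$ equals $w'$ or an earlier value of $g$ is at most
\[
\frac{2n/3+n/20+2}{19n/20-2}<0.76 .
\]
Otherwise $g^{-1}bw'=a'z$ has probability $O(1/n)$. Hence \eqref{eq:word} holds with probability at most $0.8^{\lfloor n/80\rfloor}$.
\end{proof}

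\begin{corollary}\label{cor:alt}
For $G=A_n$ or $S_n$, we have $\sd(G)=O(\log n/n)$.
\end{corollary}
\begin{proof}
Write $s_n=s(G)$. Counting subgroups of $(C_2^2)^{\lfloor k/4\rfloor}\le A_k$ gives $s_k\ge2^{\lfloor k/4\rfloor^2}$. Direct products give $s_n\ge s_{n-k}s_k$. So the proportion of subgroups fixing at least $k$ points is at most
\[
\binom nk\frac{s_{n-k}}{s_n}\le n^k2^{-\lfloor k/4\rfloor^2}.
\]
For $k=\lceil20\log_2n\rceil$, this is at most $1/n$.

Suppose that $AB^g$ is $A_n$ or $S_n$. By \cite[Theorem D]{LPS}, one of the factors lies between conjugates of $A_{n-j}$ and $S_{n-j}\times S_j$, where $0\le j\le5$. There are only $O(n^5)$ such subgroups, which is negligible compared with $s_n$.

Finally, $\sd(G)$ is the mean of $\pi(A,B)$ over all pairs of subgroups. Apply Theorem \ref{thm:alt}, noting that restricting $g$ to $A_n$ at most doubles a probability.
\end{proof}

\section{Random subgroups of groups of Lie type}

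Let $G$ be simple of Lie type in characteristic $p$, and put $L=\log_p|G|$. We must show that few pairs of subgroups factorize $G$. We first note that
\begin{equation}\label{eq:parabolic}
G=AB\quad\Longrightarrow\quad O_p(A)=1\ \text{ or }\ O_p(B)=1 .
\end{equation}
Otherwise, the Borel--Tits theorem and Lemma \ref{lem:basic}(1) would express $G$ as a product of two proper standard parabolic subgroups. The Weyl group would then be a product of two proper parabolic subgroups. This is impossible, because both have nonzero fixed vectors in its irreducible reflection representation.

\begin{lemma}\label{lem:typical}
There are absolute constants $\eps_0,L_0>0$ such that, if $L\ge L_0$, all but a proportion $|G|^{-1}$ of the subgroups $A\le G$ satisfy $|O_p(A)|>|G|^{\eps_0}$.
\end{lemma}
\begin{proof}
The group $G$ has an elementary abelian $p$-subgroup whose rank is at least a fixed positive multiple of $L$. In bounded rank, use a root subgroup. In large rank, use the centre of the unipotent radical of the stabilizer of a totally singular subspace of dimension about $n/2$. Counting subspaces, we obtain $s(G)\ge p^{2\eps_0L^2}$ for a suitable $\eps_0$ and all large $L$.

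The natural or adjoint module gives a faithful projective representation of $G$ of dimension $n=O(\sqrt L)$ in characteristic $p$. Let $\widetilde A$ be the inverse image of $A$ in the corresponding linear group. Then $\widetilde A/O_p(\widetilde A)$ acts faithfully and completely reducibly on the sum of the composition factors. By the theorem of Kov\'acs and Robinson \cite{KR}, it is generated by at most $3n/2$ elements.

Consequently, if $|O_p(A)|\le|G|^{\eps_0}$, then $A$ is generated by $\eps_0L+O(\sqrt L)$ elements. There are at most $p^{\eps_0L^2+O(L^{3/2})}$ such subgroups, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:prime}
Fix $L_0$. If $L<L_0$ and $G$ is large, then the proportion of pairs $(A,B)$ with $AB=G$ is $O(1/p)$.
\end{lemma}
\begin{proof}
Here $p$ is large, the rank is bounded, and $G\le\GL_m(\F_p)$ with $m$ bounded. All implied constants depend only on $L_0$. By \eqref{eq:parabolic}, every factorization has a factor $A$ with $O_p(A)=1$. If $p\nmid|A|$, we count the other factor. If $p\mid|A|$, we count $A$.

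\step{1} A proportion $O(1/p)$ of the subgroups $B$ satisfy $G=AB$ for some $p'$-subgroup $A$.

By Jordan's theorem, $A$ has an abelian subgroup of bounded index. An abelian $p'$-subgroup normalizes a $\sigma$-stable maximal torus \cite[II.5.16]{SS}. Hence $|G:B|\le|A|=O(q^r)$. Also, $B$ contains a Sylow $p$-subgroup of $G$.

If $B\ne G$, then $B$ lies in a proper parabolic subgroup $P$ by Tits's lemma \cite{Seitz}. Since $|G:P|\ge q^r$, the index $|P:B|$ is bounded. As $p$ is large, $O^{p'}(P)\le B$. The group $P/O^{p'}(P)$ is abelian of rank at most $r$, so there are boundedly many choices for $B$ in $P$. There are $O(q^r)$ parabolic subgroups of index $O(q^r)$. Thus there are $O(q^r)$ subgroups $B$.

At least half of the elements of $G$ are semisimple, and these have order at most $(q+1)^r$. Counting cyclic subgroups gives $s(G)\ge|G|/(2(q+1)^r)$. This is at least a constant multiple of $q^{2r}$, and the step follows.

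\step{2} A proportion $O(1/p)$ of the subgroups $A$ satisfy $O_p(A)=1$ and $p\mid|A|$.

Such an $A$ has at least $p+1$ Sylow $p$-subgroups $U$. Their normalizers $N=N_A(U)$ are distinct, because $U=O_p(N)$. It therefore suffices to show that a given subgroup $N\le G$ arises in this way from only boundedly many $A$.

We use Nori's theory \cite{Nori}. Let $A^+$ be generated by the elements of order $p$ in $A$. Then $A^+=\mathbf H(\F_p)^+$, where $\mathbf H\le\GL_m$ is a connected $\F_p$-group generated by one-parameter subgroups $t\mapsto\exp(tX)$. The group $A^+$ is determined by $\mathfrak h=\operatorname{Lie}(\mathbf H)$. Since $O_p(A)=1$, the group $\mathbf H$ is semisimple, and its weights on the $m$-dimensional module are bounded in terms of $m$. By the Frattini argument, $A=A^+N$. So it suffices to recover $\mathfrak h$ from $N$ in boundedly many ways.

The group $U$ consists of the rational points of the unipotent radical of a Borel subgroup of $\mathbf H$. Choose a rational maximal torus in that Borel subgroup. Let $\rho$ be the sum of the positive coroots, viewed as a cocharacter, and let $h=d\rho(1)$. Let $\zeta$ generate $\F_p^*$. Then $t=\rho(\zeta)$ lies in $N$, and its eigenvalues are $\zeta^j$ with $|j|$ bounded.

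Fix a complement $N_0$ to $U$ in $N$, and an abelian normal subgroup $N_1\le N_0$ of bounded index $J$. After conjugating the torus by an element of $N$, we may assume that $t\in N_0$. Then $t^J\in N_1$. The group $N_1$ is diagonalizable over $\overline{\F}_p$, so it has boundedly many elements whose eigenvalues are all of the form $\zeta^{Jj}$ with $|j|$ bounded. As $p$ is large, $t^J$ determines $h$: the latter acts as $j$ on the $\zeta^{Jj}$-eigenspace. So there are boundedly many choices for $h$.

Finally, $N$ and $h$ determine $\mathfrak u=\log U$ and $\mathfrak u_2=\{e\in\mathfrak u:[h,e]=2e\}$. The space $\mathfrak u_2$ is the rational part of the sum of the simple root spaces of $\mathfrak h$. More than half of its elements $e$ have all simple root coordinates nonzero. For such an $e$, there is $e^-\in\mathfrak h$ with
\[
[e,e^-]=h,\qquad [h,e^-]=-2e^-,
\]
and $\mathfrak u$ and $e^-$ generate $\mathfrak h$. Since the weights are small compared with $p$, these two equations have at most one solution $e^-$ in the full matrix algebra. Two candidates for $\mathfrak h$ with the same $N$ and $h$ share such an element $e$. Therefore they coincide.
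\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:basic}(4), we have $\sd(G)<1$ for every nonabelian simple group. So we may disregard finitely many groups. Corollary \ref{cor:alt} treats $S_n$ and $A_n$, since $D(A_n)=n-1$ for large $n$. By the classification of finite simple groups, we may assume that $G$ is a large group of Lie type. Recall that $\sd(G)$ is the mean of $\pi(A,B)$ over all pairs of subgroups.

Suppose first that $L\ge L_0$. By Lemma \ref{lem:typical}, all but a proportion $2|G|^{-1}$ of the pairs satisfy $|O_p(A)|,|O_p(B)|>|G|^{\eps_0}$. For these pairs, $AB\ne G$ by \eqref{eq:parabolic}. By (L4), each of $A,B$ contains an element with $\kappa>c\eps_0$. Proposition \ref{prop:two} now gives
\[
\sd(G)\le2|G|^{-1}+D^{-\delta_1}
\]
for an absolute $\delta_1>0$.

Suppose next that $L<L_0$. The rank is bounded, and $p>|G|^{1/L_0}$. Counting Sylow $p$-subgroups shows that $s(G)>p$. So the pairs involving the trivial subgroup have proportion $O(1/p)$. By Lemma \ref{lem:prime}, the same holds for the pairs with $AB=G$. Corollary \ref{cor} applies to all other pairs, and gives
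\[
\sd(G)\le O(|G|^{-1/L_0})+|G|^{-\delta_2}
\]
for an absolute $\delta_2>0$.

Since $D\le|G|$ and $D\to\infty$, the theorem follows in both cases.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Aiv1} S. Aivazidis, The subgroup permutability degree of projective special linear groups over fields of even characteristic, \emph{J. Group Theory} 16 (2013).
\bibitem{Aiv2} S. Aivazidis, On the subgroup permutability degree of the simple Suzuki groups, \emph{Monatsh. Math.} 176 (2015).
\bibitem{EJ} S. Eberhard and U. Jezernik, Babai's conjecture for high-rank classical groups with random generators, \emph{Invent. Math.} 227 (2022).
\bibitem{FG} J. Fulman and R. Guralnick, Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements, \emph{Trans. Amer. Math. Soc.} 364 (2012).
\bibitem{Gowers} W. T. Gowers, Quasirandom groups, \emph{Combin. Probab. Comput.} 17 (2008).
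\bibitem{Kegel} O. H. Kegel, Produkte nilpotenter Gruppen, \emph{Arch. Math.} 12 (1961).
\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.
\bibitem{KR} L. G. Kov\'acs and G. R. Robinson, Generating finite completely reducible linear groups, \emph{Proc. Amer. Math. Soc.} 112 (1991).
\bibitem{LaS} V. Landazuri and G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, \emph{J. Algebra} 32 (1974).
\bibitem{LP} M. Larsen and R. Pink, Finite subgroups of algebraic groups, \emph{J. Amer. Math. Soc.} 24 (2011).
\bibitem{LT} M. Larsen and P. H. Tiep, Uniform character bounds for finite classical groups, \emph{Ann. of Math.} 200 (2024).
\bibitem{Liebeck} M. W. Liebeck, On the orders of maximal subgroups of the finite classical groups, \emph{Proc. London Math. Soc.} 50 (1985).
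\bibitem{LPS} M. W. Liebeck, C. E. Praeger and J. Saxl, The maximal factorizations of the finite simple groups and their automorphism groups, \emph{Mem. Amer. Math. Soc.} 86 (1990).
\bibitem{LSaxl} M. W. Liebeck and J. Saxl, Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces, \emph{Proc. London Math. Soc.} 63 (1991).
\bibitem{LSh} M. W. Liebeck and A. Shalev, Fuchsian groups, finite simple groups and representation varieties, \emph{Invent. Math.} 159 (2005).
\bibitem{Maroti} A. Mar\'oti, On the orders of primitive groups, \emph{J. Algebra} 258 (2002).
\bibitem{Nori} M. V. Nori, On subgroups of $\GL_n(\F_p)$, \emph{Invent. Math.} 88 (1987).
\bibitem{Ore} O. Ore, Contributions to the theory of groups of finite order, \emph{Duke Math. J.} 5 (1939).
\bibitem{Seitz} G. M. Seitz, Flag-transitive subgroups of Chevalley groups, \emph{Ann. of Math.} 97 (1973).
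\bibitem{SS} T. A. Springer and R. Steinberg, Conjugacy classes, in \emph{Seminar on Algebraic Groups and Related Finite Groups}, Lecture Notes in Math. 131, Springer, 1970.
\bibitem{Tar} M. T\u arn\u auceanu, Subgroup commutativity degrees of finite groups, \emph{J. Algebra} 321 (2009).
\bibitem{Zhang} S. Zhang, Ordinary $G$-permutable subgroups of finite simple groups, arXiv:2610.12329.
\bibitem{ZhangGT} S. Zhang, A proof of the Galt--Tyutyanov conjecture on Skiba's question, arXiv:2610.12295.
\end{thebibliography}

\end{document}
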